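\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[all,cmtip]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uP}{\underline{P}}
\newcommand{\uR}{\underline{R}}
\newcommand{\uV}{\underline{V}}
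\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Compact realization of algebraic models\\ for actions of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact Lie group. We prove that a spacelike system of commutative cochain algebras with finitely many orbit types and finite dimensional cohomology is the rational model of a compact $G$-space if and only if it satisfies the conclusion of the Borel localization theorem. Nothing is assumed about first cohomology groups. For systems with Sullivan models of finite type, a condition on Euler characteristics is the only further obstruction to realization by a finite $G$-CW-complex. This extends a theorem of Zoller on torus actions with simply connected fixed point components. We characterize the equivariant cohomology algebras of compact $G$-spaces with finite dimensional cohomology and give an intrinsic criterion for reduced algebras when $G$ is a torus. An algebra of dimension $15$ shows that the unrestricted statement is false for finite complexes.
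\end{abstract}

\section{Introduction}

By the work of Quillen and Sullivan \cite{Q,S}, every simply connected graded commutative $\Q$-algebra of finite type is the cohomology of a space. The analogous question for the equivariant cohomology $H_G^*(X)$ becomes much more restrictive once $X$ is required to be compact, because the Borel localization theorem then ties the algebra to the fixed point sets. For a torus $T$, Zoller \cite{Z} asked which algebras belong to compact $T$-spaces, or to finite $T$-CW-complexes, and proved a converse to the localization theorem. Building on Mandell and Scull \cite{MS}, he encodes a $T$-space in a finite diagram $\uA$ of commutative differential graded algebras (cdgas). His main result \cite[Theorem 5.5]{Z} describes the diagrams of those finite $T$-CW-complexes whose fixed point components are all simply connected. Three restrictions enter: the group is a torus, $H^1(\uA)$ vanishes, and the characteristic classes of degree $2$ are linearly independent on each component. The last of these excludes even a single free orbit.

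Here we remove all three. Let $C$ be a stable collection of subgroups of a compact Lie group $G$. Any finite set of conjugacy classes lies in one. A $C$-system is a homotopy coherent diagram of cdgas on the category of orbits $G/H$, $H\in C$. The model of a $G$-space $X$ is the system of cochains on the spaces $X^H$, where for compact spaces we use Alexander--Spanier cochains, as is usual in localization theory. A system is spacelike if it has no negative cohomology and each $H^0$ is a finite product of copies of $\Q$. We prove (Theorems \ref{thm:compact}, \ref{thm:nilpotent} and \ref{thm:finite})

\begin{thm*}
Let $G$ be a compact Lie group and $\cB$ a $C$-system with finite dimensional cohomology.
\begin{enumerate}[(i)]
\item $\cB$ is the model of a compact $G$-space with isotropies in $C$ if and only if it is spacelike and satisfies the localization condition. The space can be chosen inside a finite dimensional representation.
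\item Suppose that $\cB$ is spacelike and that its components have Sullivan models of finite type. Then $\cB$ is the model of a finite $G$-CW-complex with isotropies in $C$ if and only if it satisfies the localization condition and the Euler condition.
\end{enumerate}
\end{thm*}

The hypothesis on Sullivan models holds if $H^1(\cB)=0$, and more generally for models of nilpotent spaces. The Euler condition is void for tori. For tori we also state the theorem in terms of the diagrams of \cite{Z} (Theorem \ref{thm:torus}), and the finite realization theorem of that paper is the simply connected case of (ii).

On the level of cohomology we obtain the following (Theorem \ref{thm:cohomology} and Corollary \ref{cor:even}). A localization datum for a maximal torus $T$ consists of algebras $A_K$, one for each subtorus $K\subset T$, which behave like the $H^*_{T/K}(X^K)$. We write $e$ for the trivial subgroup.

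\begin{thm*}
An $H^*(BG)$-algebra is the equivariant cohomology of a compact $G$-space with finite dimensional cohomology if and only if it is the algebra of Weyl group invariants in $A_e$ for an equivariant localization datum. If $G$ is a torus and the algebra is evenly graded, this is also equivalent to realizability by a finite $G$-CW-complex.
\end{thm*}

For reduced algebras over a torus no auxiliary data are needed: realizability amounts to closure under certain directional derivatives (Theorem \ref{thm:reduced}).

One would like to have (ii) without any hypothesis on Sullivan models. This is false (Theorem \ref{thm:E} and Corollary \ref{cor:E}).

\begin{thm*}
There is a connected graded commutative $\Q$-algebra $E$ of dimension $15$ which is not the cohomology of any finite CW-complex. For every compact connected Lie group $G$, the algebra $H^*(BG)\otimes E$ is the equivariant cohomology of a compact $G$-space but of no finite $G$-CW-complex.
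\end{thm*}

Dimca, Papadima and Suciu \cite{DPS} found algebras which belong to no \emph{formal} finite complex. We combine their obstruction with a rigidity argument that forces $1$-formality. We do not describe the models of finite complexes with arbitrary fundamental groups, and the example shows that such a description must involve further conditions of an arithmetic kind.

The description of $G$-spaces by diagrams on the orbit category is due to Elmendorf \cite{E}. Algebraic models have been developed for finite groups \cite{T}, abelian compact Lie groups \cite{MS} and discrete groups \cite{MFS}, under nilpotence or simple connectivity assumptions. Our proof of (i) avoids the spatial realization of Sullivan algebras. We alternate between principal fibrations and passage to skeleta and then take an inverse limit, in the spirit of the Edwards--Walsh resolutions of dimension theory \cite{Wh}. The proof of (ii) attaches free cells one orbit type at a time, as in \cite{Z}. The Euler condition is a rational form of the equivariant finiteness obstruction \cite{W,L}.

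Section 2 introduces systems and the two conditions. Section 3 contains the approximation steps. In Section 4 we compare our systems with those of \cite{Z}. The realization theorems are proved in Section 5, and Section 6 contains the applications. We assume familiarity with Sullivan models \cite{FHT}, equivariant cohomology \cite{AP}, and the language of $\infty$-categories \cite{HTT,HA}.

\section{The cochains of a $G$-space and its strata}

Coefficients are rational unless indicated, subgroups are closed, and compact spaces are Hausdorff. The identity component of a group $W$ is $W^\circ$. We write $\Ch$ and $\CAlg$ for the $\infty$-categories obtained from $\mathbb Z$-graded cochain complexes and cdgas by inverting quasi isomorphisms. All limits, colimits, Kan extensions and tensor products in them are derived, and $\Lambda$ is the free cdga functor. A complex \emph{lies in degrees $\geq n$} if its cohomology vanishes below $n$. This property is preserved by limits. A cdga is \emph{connected} if it lies in degrees $\geq0$ and $H^0=\Q$. The vector space $M$ placed in degree $n$ is $M[-n]$.

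If a compact Lie group $W$ acts on $V\in\Ch$ we put $H_W^*(V)=H^*(V^{hW})$. For $V$ bounded below, the lowest nonzero groups of $H^*(V)$ and $H^*_{W^\circ}(V)$ agree. Since $\Q[\pi_0W]$ is semisimple, equivariant homotopy classes out of a $\pi_0W$-module $M$ are given by
\begin{equation}\label{eq:maps}
[M[-n],V]_W=\Hom_{\pi_0W}(M,H^n_{W^\circ}(V)).
\end{equation}

\subsection{Systems over the orbit category}

For a space $X$ let $\cA(X)$ be the colimit, over all open covers, of the polynomial forms on the simplicial set of tuples of points lying in one member of the cover (cf.\ \cite{AH}). This cdga computes Alexander--Spanier cohomology. The functor $\cA$ is homotopy invariant, agrees with $A_{PL}$ on spaces of CW type, and turns inverse limits of compact spaces into colimits. A space or $G$-space has \emph{finite type} if it is ($G$-)homotopy equivalent to a complex with finitely many cells in each dimension.

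\begin{defn}
Let $C$ be a union of finitely many conjugacy classes of subgroups of $G$. We call $C$ \emph{stable} if, whenever $H\in C$ is normal in a subgroup $K\subset G$ and $K/H$ is a torus, there is a smallest member $m(K)$ of $C$ containing $K$.
\end{defn}

A collection which contains $G$ and is closed under intersections is stable. Any finitely many conjugacy classes occur as isotropy types in a representation $V$, and the isotropy groups of $V^{\dim V}$ form such a collection. From now on $C$ is stable. Let $\cO$ be the topological category of the orbits $G/H$ with $H\in C$, and let $W_H=N_G(H)/H$. The homotopy theory of $G$-CW-complexes with isotropies in $C$ is that of presheaves of spaces on $\cO$ \cite{E,DK}.

\begin{defn}
A \emph{$C$-system} is a functor $\cB\colon\cO\to\CAlg$. Its value at $G/H$ is written $\cB(H)$. It is \emph{spacelike} if each $\cB(H)$ lies in degrees $\geq0$ and $H^0(\cB(H))\cong\Q^r$ as algebras for some $r\geq0$. It is \emph{cohomologically finite} if each $H^*(\cB(H))$ is finite dimensional. It is a \emph{model} of a $G$-space $X$ if it is equivalent to the system $G/H\mapsto\cA(X^H)$, which we again denote by $\cA(X)$.
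\end{defn}

Every compact $G$-space is an inverse limit of compact smooth $G$-manifolds with boundary, namely of invariant neighbourhoods of its images in representations. By continuity, $H^*_W(\cA(X^H))$ is therefore the usual equivariant Alexander--Spanier cohomology $H^*_W(X^H)$ for $W\subset W_H$.

\subsection{Components and strata}

Let $\cB$ be spacelike. The sets $P(H)$ of algebra maps $H^0(\cB(H))\to\Q$ form a presheaf of finite sets on $\cO$. Let $\cI$ be its category of elements, with objects $i=(H,p)$ for $p\in P(H)$. The \emph{components}
\[\cB(i)=\cB(H)\otimes_{H^0(\cB(H)),\,p}\Q\]
form a functor from $\cI$ to connected cdgas. Its right Kan extension to $\cO$ is $\cB(H)=\prod_p\cB(H,p)$. In the same way, presheaves on $\cI$ correspond to $G$-CW-complexes $Y$ with isotropies in $C$ and natural maps $\pi_0(Y^H)\to P(H)$. We call these \emph{complexes over $P$}. Here $Y(i)$ is the part of $Y^H$ over $p$, and a cell $G/H\times D^n$ has \emph{type} $i$ if $eH\times D^n$ lies over $p$. It thus suffices to realize $\cB$ as a functor on $\cI$.

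The mapping spaces of $\cI$ are compact manifolds. The endomorphisms of $i=(H,p)$ form an open subgroup $W_i\subset W_H$, and we put $\Gamma_i=\pi_0W_i$. The finitely many isomorphism classes of objects are partially ordered by declaring $i\leq j$ if there is a morphism $i\to j$. For $F\colon\cI\to\Ch$ define
\[F({>}i)=\lim_{i\to j\text{ not invertible}}F(j),\qquad \bar F(i)=\mathrm{fib}\big(F(i)\to F({>}i)\big),\qquad h^n_i(F)=H^n_{W_i^\circ}(\bar F(i)).\]
Each $h_i^n(F)$ is a $\Gamma_i$-module. The same definitions apply to $\cO$, which is the case $P=*$, and $h^n_H(\cB)=\prod_p h^n_{(H,p)}(\cB)$.

For a complex $Y$ over $P$ let $Y({>}i)\subset Y(i)$ consist of the points with isotropy strictly larger than $H$. Then $\cA(Y)({>}i)\simeq\cA(Y({>}i))$, since this holds for orbits and both sides turn colimits into limits. So $h_i^*(\cA(Y))=H^*_{W_i^\circ}(Y(i),Y({>}i))$. This is computed by a cellular cochain complex with one free $\Q\Gamma_i$-summand for each cell of type $i$.

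We use the standard \emph{gluing principle} for such categories. If $i$ is minimal in an upward closed set $J$ of isomorphism classes, a functor on $J$ amounts to a functor $F$ on $J\setminus\{i\}$, a $W_i$-object $F(i)$, and an equivariant map $F(i)\to F({>}i)$. Natural transformations are described accordingly.

\begin{lem}\label{lem:bar}
\begin{enumerate}[(i)]
\item On functors $F\colon\cI\to\Ch$ lying in degrees $\geq0$, the $h_i^n$ commute with filtered colimits. They are finite dimensional if all $H^k(F(j))$ are. If they all vanish, then $F=0$.
\item A complex $Y$ over $P$ has finite type if and only if every space $Y(i)$ has finite type.
\end{enumerate}
\end{lem}

\begin{proof}
Choose one object in each isomorphism class. The cobar construction presents $F({>}i)$ as the totalization of a cosimplicial object whose terms are finite products of complexes $\Hom(C_*(M),F(j))$ with $M$ a compact manifold. Homotopy fixed points have a presentation of the same kind. Only finitely many terms contribute to a given cohomology group, which gives the first two claims of (i). If $i$ is maximal with $F(i)\neq0$, then $\bar F(i)=F(i)$ and so $h_i^*(F)\neq0$.

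For (ii), the complex $Y$ is equivalent to the realization of the simplicial $G$-space
\[[q]\longmapsto\coprod_{i_0,\dots,i_q}Y(i_q)\times\cI(i_{q-1},i_q)\times\dots\times\cI(i_0,i_1)\times G/H_{i_0}.\]
If all $Y(i)$ have finite type, the $q$-th term contributes finitely many cells in each dimension, all of dimension $\geq q$. Conversely, a cell of type $j$ contributes $\cI(i,j)\times D^n$ to $Y(i)$.
\end{proof}

\subsection{The localization condition}

Let $H\in C$, let $T'$ be a maximal torus of $W_H$, and let $K/H\subset T'$ be a subtorus. The preimage of $T'$ normalizes $K$ and hence $m(K)$. So the projection $G/H\to G/m(K)$ is $T'$-equivariant.

\begin{defn}
A functor $F\colon\cO\to\Ch$ satisfies the \emph{localization condition} \textbf{(LC)} if for all such $H,T',K$ the map
\[H^*_{T'}(F(H))\longrightarrow H^*_{T'}(F(m(K)))\]
becomes an isomorphism after inverting the classes in $H^2(BT')$ with nonzero restriction to $B(K/H)$.
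\end{defn}

If $X$ has isotropies in $C$, then $X^K=X^{m(K)}$. For compact $X$, the Borel localization theorem \cite[Theorem 3.2.6]{AP} applied to the $T'$-space $X^H$ therefore says that $\cA(X)$ satisfies \textbf{(LC)}.

\begin{prop}\label{prop:bounded}
If $F\colon\cO\to\Ch$ is cohomologically finite and satisfies \textbf{(LC)}, then $h^*_H(F)$ is finite dimensional for every $H\in C$.
\end{prop}

\begin{proof}
The functors satisfying the hypotheses form a thick subcategory which contains the $\cA(G/L)$, $L\in C$. These satisfy the conclusion. So it suffices to show that $F$ lies in the thick subcategory generated by the $\cA(G/L)$. We use induction on the number of conjugacy classes in $C$ which are subconjugate to a group at which $F$ is nonzero.

Let $H$ be maximal with $V=F(H)\neq0$, and put $W=W_H$. The $H^*(BT')$-module $H^*_{T'}(V)$ is finitely generated. By \textbf{(LC)} and maximality, its localization vanishes for each nontrivial subtorus of $T'$. We now argue as in \cite[Lemma 2.16]{Z}. If a prime $\mathfrak p$ does not contain $H^2(BT')$, then $\mathfrak p\cap H^2(BT')$ is the kernel of restriction to a nontrivial subtorus, so the module vanishes at $\mathfrak p$. Thus $H^*_{T'}(V)$ is finite dimensional, and so is its direct summand $H^*_{W^\circ}(V)$.

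We claim that every bounded below $W$-complex $V$ with $\dim H^*_{W^\circ}(V)<\infty$ lies in the thick subcategory generated by $\cA(W)$. The complex $\cA(W)$ is coinduced from $\Q$, so its ring of homotopy classes of endomorphisms is $H_0(W)=\Q[\pi_0W]$. Splitting idempotents gives $\cA(W)\simeq\bigoplus I_\alpha$, where each $H^*_{W^\circ}(I_\alpha)$ is an irreducible $\pi_0W$-module in degree $0$. Let $a$ be the lowest degree with $H^a(V)\neq0$. By coinduction there is a map $V\to\cA(W)[-a]$ which is nonzero on $H^a$. Some component $V\to I_\alpha[-a]$ is then surjective on $H^*_{W^\circ}$. Its fibre has $H^*_{W^\circ}$ of smaller dimension, and the claim follows by induction.

Let $\rho$ denote right Kan extension along $BW\to\cO$. It is exact and sends $\cA(W)$ to $\cA(G/H)$. Hence $\rho(V)$ lies in the thick subcategory generated by $\cA(G/H)$. It vanishes at groups not subconjugate to $H$, and the unit $F\to\rho(V)$ is an equivalence at $H$. The induction hypothesis applies to the fibre of the unit.
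\end{proof}

\begin{defn}
Let $\cB$ be spacelike and cohomologically finite and satisfy \textbf{(LC)}. It satisfies the \emph{Euler condition} \textbf{(EC)} if
\[\sum_n(-1)^n\,\mathrm{tr}\big(\gamma\mid h^n_i(\cB)\big)=0\qquad\text{for all }i\text{ and all }1\neq\gamma\in\Gamma_i.\]
\end{defn}

Models of finite $G$-CW-complexes satisfy \textbf{(EC)} by the cellular description of $h_i^*$. If $G$ is a torus, all $\Gamma_i$ are trivial.

\section{Approximation of systems}

\subsection{Elementary extensions}

Let $\phi\colon D\to D'$ be a map of connected cdgas with an action of a compact Lie group $W$, and let $Q$ be its cone. Let $M$ be a $\pi_0W$-module and $n\geq1$. An equivariant map $\mu\colon M[-n]\to Q$ consists of a map $\kappa\colon M[-n-1]\to D$ and a nullhomotopy of $\phi\kappa$. So $\phi$ extends over
\[D_\mu=D\otimes_{\Lambda(M[-n-1])}\Q.\]
We call $D_\mu$ an \emph{elementary extension of degree $n$}. Its underlying cdga is the relative Sullivan algebra $D\otimes\Lambda(M[-n])$. Let $Q_\mu$ be the cone of $D_\mu\to D'$.

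\begin{lem}\label{lem:elementary}
The composite $M[-n]\to Q\to Q_\mu$ is null. Suppose that $Q$ lies in degrees $\geq k$, and that either $k<n$, or $k=n$ and $\mu$ is injective on $H^n$. Then $Q_\mu$ lies in degrees $\geq k$.
\end{lem}

\begin{proof}
There is a cofibre sequence $Q'\to Q\to Q_\mu$, where $Q'$ is the cone of $D\to D_\mu$, and $\mu$ factors through $Q'$. The filtration by word length shows that $Q'$ lies in degrees $\geq n$ and that $H^n(Q')=M$. The long exact sequence gives the result.
\end{proof}

For the rest of this section, $\cB$ is a spacelike system whose cohomology is finite dimensional in each degree. We regard it as a functor on $\cI$.

\begin{lem}\label{lem:lifting}
Let $N\geq1$ and suppose that $h_i^n(\cB)=0$ for all $i$ and all $n>N$. Let $F\to F'$ be a map of functors from $\cI$ to connected cdgas whose cone lies in degrees $\geq N$. Then every map $F\to\cB$ extends over $F'$.
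\end{lem}

\begin{proof}
By the gluing principle and descending induction on $i$, we must find a $W_i$-equivariant lift in a square
\[\xymatrix{F(i)\ar[r]\ar[d]&\cB(i)\ar[d]\\ F'(i)\ar[r]\ar@{-->}[ur]&\cB({>}i).}\]
Apply Lemma \ref{lem:elementary} to the lowest cohomology group of the cone of the left hand map, and repeat. After countably many steps this group has been killed in the colimit, and we proceed to the next degree. This writes $F(i)\to F'(i)$ as a transfinite composite of elementary extensions of degrees $n\geq N$. Lifting over one of them amounts to choosing a nullhomotopy of a map $M[-n-1]\to\bar\cB(i)$. By \eqref{eq:maps} the obstruction lies in $\Hom_{\Gamma_i}(M,h_i^{n+1}(\cB))=0$.
\end{proof}

\subsection{Refinements}

\begin{defn}
An \emph{approximation} of $\cB$ is a complex $Y$ over $P$ with finitely many cells in each dimension and all $Y(i)$ nonempty and path connected, together with a map $\cA(Y)\to\cB$ whose cone $\cQ_Y$ lies in degrees $\geq1$. A \emph{refinement} of $Y$ is an approximation $Z$ with a $G$-map $Z\to Y$ over $P$ and a homotopy making $\cA(Y)\to\cA(Z)$ a map over $\cB$.
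\end{defn}

By Lemma \ref{lem:bar}, the terminal presheaf on $\cI$ with the unit $\Q\to\cB$ is an approximation.

\begin{lem}\label{lem:fibration}
Let $Y$ be an approximation, $i\in\cI$, $n\geq1$, and $M=h_i^n(\cQ_Y)$. There is a refinement $Z\to Y$ for which $h_i^n(\cQ_Y)\to h_i^n(\cQ_Z)$ is zero. It is an equivalence at all $j\not\cong i$. At $i$ it is a principal fibration with fibre $K(L,n)$, for a lattice $L$ in the dual space $M^\vee$, and $\cA(Z(i))$ is the elementary extension of $\cA(Y(i))$ by $M$.
\end{lem}

\begin{proof}
The module $M$ is finite dimensional by Lemma \ref{lem:bar}. For a $\Gamma_i$-module $L$, write $L_i$ for the functor, or the presheaf, with value $L$ at $i$ and value $0$ at all $j\not\cong i$. The gluing principle and \eqref{eq:maps} give
\[[M_i[-n],F]=\Hom_{\Gamma_i}(M,h_i^n(F)),\]
naturally in $F\colon\cI\to\Ch$. Let $\mu\colon M_i[-n]\to\cQ_Y$ correspond to the identity. It consists of a map $\kappa\colon M_i[-n-1]\to\cA(Y)$ and a nullhomotopy of its composite with the map to $\cB$.

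By duality, $\kappa$ is a class in the Bredon cohomology group $H^{n+1}(Y;M^\vee_i)$. Since $Y$ has finitely many cells in each dimension, this class comes from $H^{n+1}(Y;L_i)$ for some $\Gamma_i$-invariant lattice $L\subset M^\vee$. Represent it by a map from $Y$ to the Eilenberg--MacLane presheaf $K(L_i,n+1)$, and let $Z$ be the homotopy fibre. All $Z(j)$ are path connected and of finite type, so $Z$ has finite type by Lemma \ref{lem:bar}.

We have $\cA(K(L_i,n+1))\simeq\Lambda(M_i[-n-1])$. As $K(L,n+1)$ is simply connected, the Eilenberg--Moore theorem shows that
\[\cA(Y)\otimes_{\Lambda(M_i[-n-1])}\Q\longrightarrow\cA(Z)\]
is an equivalence at every object. The nullhomotopy therefore defines $\cA(Z)\to\cB$, and $\mu$ becomes null in $\cQ_Z$.

It remains to see that $\cQ_Z(i)$ lies in degrees $\geq1$. By Lemma \ref{lem:elementary} we only need that, for $n=1$, the map $M\to H^1(\cQ_Y(i))$ is injective. Both $\cQ_Y({>}i)$ and $\bar\cQ_Y(i)$ lie in degrees $\geq1$. Hence $M=H^1(\bar\cQ_Y(i))$, and this group injects into $H^1(\cQ_Y(i))$.
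\end{proof}

\begin{lem}\label{lem:skeleton}
Let $N\geq2$ and suppose that $h_i^n(\cB)=0$ for all $i$ and all $n>N$. Then the equivariant $N$-skeleton $Z^{(N)}$ of any approximation $Z$ can be made into a refinement of $Z$.
\end{lem}

\begin{proof}
Each pair $(Z(i),Z^{(N)}(i))$ is $N$-connected. So the cone of $\cA(Z)\to\cA(Z^{(N)})$ lies in degrees $\geq N$, and Lemma \ref{lem:lifting} extends the map to $\cB$. Since $N\geq2$, the new cone again lies in degrees $\geq1$.
\end{proof}

\section{Strictification}

In this section $G^\circ=T$ is a torus, $\Pi=G/T$, and $C$ consists of subgroups of $T$ and contains $e$. We produce $C$-systems from ordinary diagrams in which the group action is recorded only on cohomology. For $G=T$ and $H^1=0$ this is the subject of \cite[Section 4]{Z}.

Let $\cD$ be the category of pairs $(U,H)$ with $U\subset H$, where $H\in C$ and $U$ is a member of $C$ or the identity component of one. A morphism $(U,H)\to(U',H')$ is an element $w\in\Pi$ with $U'\subset w^{-1}Uw$ and $w^{-1}Hw\subset H'$. Let $\cE$ be the topological category with the same objects whose morphisms are the cosets $Ug\subset G$ lying over such elements $w$. Composition is by multiplication. There are functors
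\[\cD\xleftarrow{\ q\ }\cE\xrightarrow{\ p\ }\cO,\qquad p(U,H)=G/H,\quad p(Ug)=(xH\mapsto xgH').\]

Postcomposition with any morphism of $\cE$ is a homeomorphism on the fibres of $q$ in mapping spaces. Hence $q$ is a right fibration, with fibre $B(T/U)$ over $(U,H)$. The functor $p$ is a cocartesian fibration. Its cocartesian morphisms are $Ug\colon(U,H)\to(g^{-1}Ug,H')$, as one checks using that $\cO(G/H',G/H'')$ is a union of components of $\cO(G/H,G/H'')$ for $H\subset H'$. The fibre of $p$ over $G/H$ has the initial object $(H,H)$. Consequently the right Kan extension $q_*$ and the left Kan extension $p_!$ are both computed fibrewise.

For a $C$-system $\cB$ put
\[\beta\cB=q_*p^*\cB,\qquad\text{so that}\qquad\beta\cB(U,H)=\cB(H)^{h(T/U)}.\]
Let $\uP=q_*\Q$ and $\uR=H^*(\uP)$. Thus $\uR(U,H)=R_{T/U}:=H^*(B(T/U))$. For $G=T$ and a $T$-CW-complex $X$, the diagram $\beta\cA(X)$ is the diagram of polynomial forms on the Borel constructions $X^H_{T/U}$ considered in \cite{Z}.

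The following terms are taken from that paper. A \emph{$\cD$-system} is a functor $\uA\colon\cD\to\CAlg$, and a \emph{cohomology $\uR$-structure} on it is a map $\uR\to H^*(\uA)$. The \emph{triviality condition} \textbf{(TC)} requires that
\[R_{T/U'}\otimes_{R_{T/U}}H^*(\uA(U,H))\longrightarrow H^*(\uA(U',H))\]
be an isomorphism whenever $U'\subset U$. We say that $\uA$ satisfies \textbf{(LC)} if, for $H\in C$ and $H\subset K\subset T$ with $K/H$ a torus, the map $H^*(\uA(H^\circ,H))\to H^*(\uA(H^\circ,m(K)))$ becomes an isomorphism after inverting the classes in $R^2_{T/H^\circ}$ with nonzero restriction to $K/H^\circ$.

Equivalences of $\cD$-systems are the same as chains of quasi isomorphisms of strict diagrams \cite[Proposition 1.3.4.25]{HA}. For spacelike systems it does not matter whether negative degrees are allowed in these chains, since in both settings mapping spaces are computed componentwise by Sullivan algebras.

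\begin{prop}\label{prop:strict}
Let $\uA$ be a spacelike $\cD$-system with a cohomology $\uR$-structure satisfying \textbf{(TC)}. Then there is a spacelike $C$-system $\cB$ and an equivalence $\uA\simeq\beta\cB$ respecting the cohomology $\uR$-structures. The cdga $\cB(H)$ is the Koszul complex $\uA(H^\circ,H)\otimes_{R_{T/H^\circ}}\Q$. The system $\cB$ satisfies \textbf{(LC)} if and only if $\uA$ does.
\end{prop}

\begin{proof}
Let $\uV=\uR^2$. We first show that the given map $\uV\to H^2(\uA)$ is induced by a map $\uV[-2]\to\uA$ of diagrams of complexes. The obstruction is a map $\uV[-2]\to F[1]$, where $F=\tau^{\leq1}\uA$.

Let $\cD_e$ be the full subcategory on the pairs $(e,H)$. Its inclusion has the left adjoint $(U,H)\mapsto(e,H)$. By \textbf{(TC)}, the functor $F$ inverts the unit morphisms $(U,H)\to(e,H)$. So $F$ is the right Kan extension of its restriction to $\cD_e$. The restriction of $\uV$ to $\cD_e$ is left Kan extended from the full subcategory $B\Pi$ on $(e,e)$, because $\cD((e,e),(e,H))=\Pi$ for all $H$. Therefore
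\[[\uV[-2],F[1]]=\Hom_\Pi\big(R_T^2,H^3(F(e,e))\big)=0.\]
The same argument applies to $\uP$ and gives an equivalence $\Lambda(\uV[-2])\simeq\uP$. We obtain a map $\uP\to\uA$ which induces the given cohomology $\uR$-structure.

Use the counit $q^*\uP\to\Q$ to define the functor $\cB'=q^*\uA\otimes_{q^*\uP}\Q$ on $\cE$. Its value at $(U,H)$ arises from $\uA(U,H)$ by adjoining generators of degree $1$ which bound a basis of $R^2_{T/U}$. In particular it is spacelike.

At $(U,H)$, the canonical map $\uA\to q_*\cB'$ under $\uP$ has the form $A\to(A\otimes_R\Q)^{h(T/U)}$, where $R=\uP(U,H)$. Such a map is an equivalence for every $R$-module $A$ in degrees $\geq0$. Indeed, this is clear for $A=R$. In general $A$ has a semifree resolution with generators in degrees $\geq0$, and homotopy fixed points commute with filtered colimits in degrees $\geq 0$.

Since $R_{T/U'}$ is free over $R_{T/U}$, condition \textbf{(TC)} implies that $\cB'$ inverts the morphisms $(U,H)\to(U',H)$. So it inverts all morphisms in the fibres of $p$. These fibres are contractible, so $\cB'\simeq p^*\cB$ for $\cB=p_!\cB'$. Thus $\uA\simeq\beta\cB$.

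Finally, $T/H$ is the maximal torus of $W_H$. The finite covering $T/H^\circ\to T/H$ does not change rational homotopy fixed points, so the two localization conditions agree.
\end{proof}

\begin{rem}
In \cite[Definition 2.14]{Z} the group $K$ runs through the tori containing $H$. For connected $H$ this agrees with our convention. For disconnected $H$ one has to allow all $K$ with $K/H$ a torus, and we read the results of \cite{Z} in this sense. For example, take $T=T^2$, $H=\{\pm1\}^2$, $C=\{e,H,T\}$ and $0\neq x\in R_T^2$. Modify $\uR$ at $(e,H)$ by adding the square zero ideal $(R_T/x)[-3]$. The resulting system passes the test for $K=T$, the only torus containing $H$, but it violates \textbf{(LC)}.
\end{rem}

\section{Realization}

We return to an arbitrary compact Lie group $G$ and a stable collection $C$.

\begin{thm}\label{thm:compact}
For a cohomologically finite $C$-system $\cB$ the following are equivalent.
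\begin{enumerate}[(i)]
\item $\cB$ is a model of a compact $G$-space with isotropies in $C$.
\item $\cB$ is a model of a compact invariant subset, with isotropies in $C$, of a finite dimensional representation.
\item $\cB$ is spacelike and satisfies \textbf{(LC)}.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (ii) implies (i). If (i) holds, then $H^0(\cB(H))$ is a finite dimensional algebra of locally constant functions, and \textbf{(LC)} is the localization theorem. This gives (iii).

Assume (iii). By Proposition \ref{prop:bounded} there is $N\geq2$ with $h_i^n(\cB)=0$ for all $i$ and all $n>N$. Choose a sequence $(i_k,n_k)$ in which every pair $(i,n)$ with $n\geq1$ occurs infinitely often, up to isomorphism of $i$. Let $Y_0$ be the $N$-skeleton of any approximation. Given $Y_k$, apply Lemma \ref{lem:fibration} with $(i_k,n_k)$ and then Lemma \ref{lem:skeleton} to obtain a refinement $Y_{k+1}\to Y_k$. Each $Y_k$ is a finite $G$-CW-complex with cells of dimension $\leq N$.

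The indexing category of a tower is free, so the chosen homotopies define a map $\colim_k\cA(Y_k)\to\cB$. Its cone $\cQ=\colim_k\cQ_{Y_k}$ lies in degrees $\geq1$, so $h_i^n(\cQ)=0$ for $n\leq0$. For $n\geq1$, Lemma \ref{lem:bar} gives $h_i^n(\cQ)=\colim_k h_i^n(\cQ_{Y_k})$. This vanishes because infinitely many of the transition maps are zero. Hence $\cQ=0$, again by Lemma \ref{lem:bar}.

Let $X$ be the inverse limit of the $G$-spaces $Y_k$. It is compact and $X^H=\lim_kY_k^H$. By continuity, $\cA(X)\simeq\colim_k\cA(Y_k)\simeq\cB$. An isotropy group of $X$ is the intersection of a descending chain in $C$. Such a chain stabilizes, so the group lies in $C$. Moreover $X$ is metrizable, of covering dimension at most $N+\dim G$. A finite dimensional separable metric $G$-space with finitely many orbit types embeds in a representation by Mostow's theorem \cite{M}. This proves (ii).
\end{proof}

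For CW-complexes we treat existence and finiteness separately.

\begin{thm}\label{thm:nilpotent}
Let $\cB$ be a spacelike $C$-system whose components have Sullivan models of finite type. Then $\cB$ is a model of a $G$-CW-complex $Z$ of finite type with isotropies in $C$ and nilpotent fixed point components. If $H^1(\cB(i))=0$, then $Z(i)$ is simply connected.
\end{thm}

\begin{proof}
Start from the terminal presheaf. Suppose that $Y$ is an approximation with $\cQ_Y(j)=0$ for all $j$ in an upward closed set $J$, and with $Y(j)\simeq*$ for all other $j$. Let $i$ be maximal outside $J$. Then $\bar\cQ_Y(i)=\cQ_Y(i)$. Apply Lemma \ref{lem:fibration} repeatedly at $i$, each time with $n$ the lowest degree in which the cone at $i$ has cohomology. Then $M$ is this lowest cohomology group, and by Lemma \ref{lem:elementary} the degrees $n$ do not decrease.

After forgetting the action, this is Sullivan's construction of the minimal model of $\cB(i)$. That model has finite type, so each degree is finished after finitely many steps. Let $Y'$ be the homotopy limit of the resulting tower of presheaves. It agrees with $Y$ away from $i$. The space $Y'(i)$ is nilpotent, and its maps to the stages of the tower become arbitrarily highly connected. So $\cA(Y'(i))\to\cB(i)$ is an equivalence, and $Y'(i)$ has finite type by \cite[Theorem A]{W}. By Lemma \ref{lem:bar}, $Y'$ is an approximation, and we may continue with $J\cup\{i\}$. If $H^1(\cB(i))=0$, no step of degree $1$ occurs at $i$.
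\end{proof}

The next theorem makes no assumption on fundamental groups.

\begin{thm}\label{thm:finite}
Let $\cB$ be a model of a $G$-CW-complex $Z$ of finite type with isotropies in $C$. Then $\cB$ is a model of a finite $G$-CW-complex $Y$ with isotropies in $C$ if and only if it is cohomologically finite and satisfies \textbf{(LC)} and \textbf{(EC)}. In this case $Y$ can be chosen with a $G$-map $Y\to Z$ which is $2$-connected and a rational homology isomorphism on all fixed point sets $Y^H$, $H\in C$.
\end{thm}

\begin{proof}
Necessity was noted in Section 2. For the converse, regard $Z$ as a complex over $P$. Suppose that $Y\to Z$ has the required properties at all $j$ in an upward closed set $J$, and that $Y$ is finite with cells of types in $J$. Let $i$ be maximal outside $J$, and put $W=W_i$, $\Gamma=\Gamma_i$. The map $Y(i)=Y({>}i)\to Z({>}i)$ is a rational homology isomorphism, since $F({>}i)$ depends only on $F|_J$. Hence
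\[H^*_{W^\circ}(Z(i),Y(i))\cong h_i^*(\cB).\]
By Proposition \ref{prop:bounded} this vanishes above some degree $N\geq2$.

The Borel constructions of the $W$-spaces $Y(i)$ and $Z(i)$ have finite type. Using a mapping cylinder, we can build the second from the first by attaching finitely many cells in each dimension. A cell over $BW$ corresponds to a free $W$-cell. So $Y(i)\to Z(i)$ factors as $Y(i)\to Z'\to Z(i)$, where $Z'$ arises by attaching finitely many free $W$-cells in each dimension and $Z'\to Z(i)$ is a nonequivariant weak equivalence. The relative cellular chains modulo $W^\circ$ form a complex $C_*$ of finitely generated free $\Q\Gamma$-modules, with homology dual to $h_i^*(\cB)$.

Attach the cells of dimension $\leq N$ to $Y$ as $G$-cells of type $i$, and call the result $Y'$. This changes nothing on $J$, and $Y'(i)\to Z(i)$ is $N$-connected. The homology $H_*^{W^\circ}(Z(i),Y'(i))$ is concentrated in degree $N+1$, where it equals $M=C_{N+1}/\partial C_{N+2}$. The finite complex $M\to C_N\to\dots\to C_0$ has the same homology as $C_*$. By \textbf{(EC)}, the character of $M$ therefore vanishes away from $1$. So $M$ is a free $\Q\Gamma$-module.

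Choose a basis of $M$ represented by integral chains. As $Y'(i)$ is path connected, each of them is represented by a map $(D^{N+1},S^N)\to(Z',Y'(i))$. Attach one cell of type $i$ for each basis element. The resulting map to $Z(i)$ is still $N$-connected. It is an isomorphism on $H^*_{W^\circ}$, hence on rational cohomology. This completes the inductive step. A space built from finitely many $G$-cells, in any order, is $G$-homotopy equivalent to a finite $G$-CW-complex.
\end{proof}

\begin{ex}
For $G=\mathbb Z/2$ and $C=\{e\}$, the system $\cB=\Q$ satisfies \textbf{(LC)} but not \textbf{(EC)}. So there is a free involution on a finite dimensional, rationally acyclic compact space, although there is none on a rationally acyclic finite complex.
\end{ex}

We now specialize to the setting of \cite{Z}. Let $C$ be a finite collection of subgroups of a torus $T$ which is closed under intersections and contains $e$ and $T$. Let $\cD(C)\subset\cD$ consist of the pairs with $U$ connected. We say that $X$ \emph{realizes} a $\cD(C)$-system if that system is equivalent to $\beta\cA(X)|_{\cD(C)}$, compatibly with the cohomology $\uR$-structures.

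\begin{thm}\label{thm:torus}
Let $\uA$ be a $\cD(C)$-system with a cohomology $\uR$-structure such that each $H^*(\uA(U,H))$ is a finitely generated $R_{T/U}$-module. Then $\uA$ is realized by a compact $T$-space with isotropies in $C$ if and only if it is spacelike and satisfies \textbf{(TC)} and \textbf{(LC)}. If in addition the components of $\uA$ have Sullivan models of finite type, for instance if $H^1(\uA)=0$, then the space can be chosen to be a finite $T$-CW-complex.
\end{thm}

\begin{proof}
The conditions are necessary by the K\"unneth formula (cf.\ \cite[Remark 2.13]{Z}) and the localization theorem. Conversely, extend $\uA$ to $\cD$ along the retraction $(U,H)\mapsto(U^\circ,H)$, and let $\cB$ be given by Proposition \ref{prop:strict}. The Koszul complex $\cB(H)$ has finite dimensional cohomology, because finitely generated $R_{T/H^\circ}$-modules have finite dimensional Tor. So Theorem \ref{thm:compact} applies. Adjoining finitely many generators preserves the existence of Sullivan models of finite type, and \textbf{(EC)} is void. The last claim thus follows from Theorems \ref{thm:nilpotent} and \ref{thm:finite}.
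\end{proof}

If $H^1(\uA)=0$ and $\uR^2\otimes H^0(\uA)\to H^2(\uA)$ is injective, then $H^1(\cB)=0$. The finite complex then has simply connected fixed point components, and we recover the finite case of \cite[Theorem 5.5]{Z}.

\section{Applications}

\subsection{Equivariant cohomology algebras}

Let $T$ be a maximal torus of $G$, let $\Pi=N_G(T)/T$ and $R=R_T$. Then $H^*(BG)=R^\Pi$. For a subtorus $K\subset T$ put $V_K=R^2_{T/K}\subset R^2$, and let $S(K)\subset R$ be the multiplicative set generated by $R^2\setminus V_K$. Algebras are nonnegatively graded and graded commutative.

\begin{defn}
A \emph{localization datum} consists of a spacelike $R_{T/K}$-algebra $A_K$, finitely generated as a module, for every subtorus $K\subset T$, and of $R_{T/K}$-algebra maps
\[f_{KL}\colon A_K\to R_{T/K}\otimes_{R_{T/L}}A_L\qquad(K\subset L).\]
We require that $f_{KK}=\mathrm{id}$, that $(\mathrm{id}\otimes f_{LL'})f_{KL}=f_{KL'}$, and that $S(L)^{-1}f_{eL}$ is an isomorphism for every $L$. The datum is \emph{equivariant} if $\Pi$ acts on it by isomorphisms $A_K\to A_{wKw^{-1}}$ compatible with the action on $R$ and with the $f_{KL}$.
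\end{defn}

This is the structure in \cite[Theorem 6.1]{Z} without the conditions in degrees $1$ and $2$. The next lemma is extracted from the proof of that theorem.

\begin{lem}\label{lem:descent}
Let $K\subset L$ and let $M$ be an $R_{T/K}$-module with $S(L)^{-1}(R\otimes_{R_{T/K}}M)=0$. Then every element of $M$ is killed by a product of elements of $V_K\setminus V_L$. In particular $M=0$ if $K=L$.
\end{lem}

\begin{proof}
Write $R=R_{T/K}[y_1,\dots,y_r]$ and order the monomials in the $y_\nu$ lexicographically. The leading coefficient of $\ell\in R^2\setminus V_L$ is $\ell$ itself if $\ell\in V_K$, and a nonzero scalar otherwise. If $u\in M$ is killed by $\prod\ell_\nu$, it is killed by the product of the leading coefficients.
\end{proof}

\begin{thm}\label{thm:cohomology}
An $H^*(BG)$-algebra $A$ is isomorphic to $H_G^*(X)$ for a compact $G$-space $X$ with $\dim H^*(X)<\infty$ if and only if $A\cong A_e^\Pi$ for an equivariant localization datum. In this case $X$ can be chosen inside a representation. If $G=T$ and $A_K^1=0$ for all $K$, then $X$ can be chosen to be a finite $T$-CW-complex.
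\end{thm}

\begin{proof}
Let $X$ be given. For a circle $K$ the $H^*(BK)$-module $H_K^*(X)$ is finitely generated, so localization shows that $\dim H^*(X^K)<\infty$. By iteration this holds for all subtori. Hence the algebras $A_K=H^*_{T/K}(X^K)$ with the restriction maps form an equivariant localization datum, and $H_G^*(X)=H_T^*(X)^\Pi$.

Now let a datum be given. For $K\subset L$, both $f_{eK}$ and $f_{eL}$ become isomorphisms after inverting $S(L)\supset S(K)$. Lemma \ref{lem:descent}, applied to the kernel and cokernel of $f_{KL}$, gives
\begin{equation}\label{eq:local}
f_{KL}\text{ becomes an isomorphism after inverting }V_K\setminus V_L.
\end{equation}

We next reduce to finitely many subtori. By finite generation, for each $L$ there is a finite set $\Sigma_L\subset R^2\setminus V_L$ whose inversion makes $f_{eL}$ an isomorphism. Suppose that $K\subset L$ and $\Sigma_L\cap V_K=\emptyset$. Then $f_{eK}$ and $f_{eL}$ both become isomorphisms after inverting $S(K)$. By Lemma \ref{lem:descent}, $f_{KL}$ is an isomorphism.

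Let $C_1$ be the smallest set of subtori which contains $T$ and, together with $L$, the codimension one subtori of $L$ on which some element of $\Sigma_L$ vanishes. It is finite since the dimensions drop. Let $C$ be the closure of $C_1\cup\{e\}$ under $\Pi$ and under $(L,L')\mapsto(L\cap L')^\circ$. This is a finite stable collection for the group $N_G(T)$. Given a subtorus $K$, let $L\in C_1$ be minimal among the members containing $K$. Then $\Sigma_L\cap V_K=\emptyset$ and $K\subset m(K)\subset L$. So $f_{KL}$ and $f_{m(K),L}$ are isomorphisms, and hence so is $f_{K,m(K)}$.

Apply Section 4 to $N_G(T)$ and $C$. The algebras $\uA(U,H)=R_{T/U}\otimes_{R_{T/H}}A_H$ with zero differential form a spacelike $\cD$-system with a cohomology $\uR$-structure satisfying \textbf{(TC)}. It satisfies \textbf{(LC)} by \eqref{eq:local} and because $f_{K,m(K)}$ is an isomorphism. The system $\cB$ of Proposition \ref{prop:strict} is cohomologically finite, as in the proof of Theorem \ref{thm:torus}. Theorem \ref{thm:compact} gives a compact $N_G(T)$-space $Y$ with $\dim H^*(Y)<\infty$ and a $\Pi$-equivariant isomorphism $H_T^*(Y)\cong A_e$ of $R$-algebras.

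Put $X=G\times_{N_G(T)}Y$. Then $H_G^*(X)=H_T^*(Y)^\Pi\cong A_e^\Pi$. As a bundle over $G/N_G(T)$ with fibre $Y$, the space $X$ has finite dimensional cohomology. It embeds in a representation by \cite{M}.

If $G=T$ and all $A_K^1$ vanish, the components of $\uA$, and hence those of $\cB$, have Sullivan models of finite type. In this case use Theorems \ref{thm:nilpotent} and \ref{thm:finite} instead.
\end{proof}

\begin{cor}\label{cor:even}
Let $A$ be an evenly graded $R$-algebra which is finitely generated as a module. The following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is the equivariant cohomology of a compact $T$-space.
\item $A$ is the equivariant cohomology of a finite $T$-CW-complex.
\item $A\cong A_e$ for a localization datum.
\end{enumerate}
\end{cor}

\begin{proof}
If $H_T^*(X)$ is finitely generated, then $H^*(X)$ is finite dimensional, being computed by the Koszul complex. So (i) implies (iii). In (iii), Lemma \ref{lem:descent} shows that all $A_K^{\mathrm{odd}}$ vanish, so (ii) follows from Theorem \ref{thm:cohomology}. Finally, (ii) implies (i).
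\end{proof}

\subsection{Reduced algebras}

Regard $R$ as the ring of polynomial functions on the rational Lie algebra $\mathfrak t$ of $T$. Let $K_v$ be the circle tangent to $0\neq v\in\mathfrak t$. On $H^*(BL)$ let $\partial_v$ be the directional derivative if $K_v\subset L$, and zero otherwise. The following criterion extends the reduced case of \cite[Corollary 6.2]{Z} from the circle to all tori.

\begin{thm}\label{thm:reduced}
Let $A$ be a reduced $R$-algebra which is finitely generated as a module. Then $A$ is the equivariant cohomology of a finite $T$-CW-complex, or equivalently of a compact $T$-space, if and only if the following hold.
\begin{enumerate}[(a)]
\item For every minimal prime $\mathfrak q$ there is a subtorus $L_{\mathfrak q}$ with $A/\mathfrak q\cong H^*(BL_{\mathfrak q})$ as $R$-algebras. Thus $A\subset\tilde A:=\prod_{\mathfrak q}H^*(BL_{\mathfrak q})$.
\item For all $0\neq v\in\mathfrak t$ and $a\in A$ there is $f\in S(K_v)$ with $f\cdot\partial_va\in A$.
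\end{enumerate}
\end{thm}

\begin{proof}
A reduced algebra is evenly graded, so Corollary \ref{cor:even} applies. For a subtorus $K$ write $R=R_{T/K}[y]$ with $y=(y_1,\dots,y_{\dim K})$.

Suppose $A=A_e$ for a localization datum. For a minimal prime $\mathfrak q$, let $K$ be the subtorus such that $V_K$ is the preimage of $\mathfrak q$ in $R^2$. Since $S(K)^{-1}A\cong S(K)^{-1}A_K[y]$, the prime $\mathfrak q$ is the preimage of $\mathfrak q'[y]$ for a minimal prime $\mathfrak q'$ of $A_K$ containing the image of $V_K$. Then $A_K/\mathfrak q'$ is a finite dimensional graded domain. So it is a quotient of $A_K^0$ and equals $\Q$. Hence $A/\mathfrak q\cong\Q[y]=H^*(BK)$, which is (a).

For $K=K_v$, the derivation $\partial_v\otimes1$ of $R\otimes_{R_{T/K}}A_K$ induces a derivation of $S(K)^{-1}A$. It preserves the minimal primes, which are extended from $A_K$, and it induces $\partial_v$ on the quotients. This gives (b).

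Conversely, assume (a) and (b). Put $\tilde A_K=\prod_{L_{\mathfrak q}\supset K}H^*(B(L_{\mathfrak q}/K))$. Inverting $S(K)$ kills the factors of $\tilde A$ with $L_{\mathfrak q}\not\supset K$ and is injective on the others. So $\tilde A_K[y]\subset S(K)^{-1}\tilde A_K[y]=S(K)^{-1}\tilde A$. Define
\[A_K'=\tilde A_K[y]\cap S(K)^{-1}A,\qquad A_K=\tilde A_K\cap A_K'.\]
If $v$ is tangent to $K$, then $S(K_v)\subset S(K)$, so $A_K'$ is stable under $\partial_v$ by (b). The coefficients of a polynomial in $y$ can be extracted by differential operators with polynomial coefficients. Hence $A_K'=A_K[y]$.

The algebra $A_K$ is spacelike and finitely generated over $R_{T/K}$, since it is a subalgebra of $\tilde A_K$. For $K\subset L$, the projection of factors maps $A_K'$ into $A_L'$ and $\tilde A_K$ into $R_{T/K}\otimes_{R_{T/L}}\tilde A_L$. So it restricts to a map $f_{KL}$ as required. Finally $A_e=A$ and $S(K)^{-1}A_K'=S(K)^{-1}A$.
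\end{proof}

\begin{ex}
Let $R=\Q[x,y]$ and $A=R[a]/\big(a(a-xy)(a-x^2)\big)$. Condition (a) holds, with $a=(0,xy,x^2)\in R^3$. For $\partial_v=\partial/\partial y$ we have $\partial_va=(0,x,0)$. An equation $f\partial_va=r_0+r_1a+r_2a^2$ forces $r_0=0$, $r_1=-r_2x^2$ and $f=r_2xy(y-x)$. So $x$ divides $f$, and (b) fails. Thus $A$ belongs to no compact $T^2$-space.
\end{ex}

\subsection{An algebra without finite realization}

Let $\mathbb K=\Q(\sqrt2)$. Define the $\Q$-subalgebra
\[E=\Q\oplus\Lambda^{\geq1}_{\mathbb K}(\mathbb K^3)\]
of the exterior algebra on $\mathbb K^3$, with generators in degree $1$. Its Poincar\'e polynomial is $1+6t+6t^2+2t^3$. Over $\mathbb R$ it becomes the cohomology of $T^3\vee T^3$.

\begin{thm}\label{thm:E}
No CW-complex of finite type has rational cohomology algebra $E$.
\end{thm}

\begin{proof}
Suppose $X$ is such a complex. We have $E_\C=\C\oplus\Lambda^{\geq1}V_1\oplus\Lambda^{\geq1}V_2$ with $V_1V_2=0$, where $V_1,V_2\subset E^1_\C$ are the eigenspaces of $\sqrt2$. Neither is defined over $\Q$. For $0\neq a=a_1+a_2\in V_1\oplus V_2$, the kernel of multiplication by $a$ on $E^1_\C$ has dimension $2$ if both $a_\nu$ are nonzero, and dimension $4$ otherwise. So the resonance variety $\{a\mid\dim H^1(E_\C,a\cdot)\geq2\}$ is $V_1\cup V_2$.

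By \cite[Theorem B]{DPS}, the irreducible components of the resonance varieties of a finitely generated $1$-formal group are linear subspaces defined over $\Q$. Here $1$-formal means that the complex Malcev Lie algebra is isomorphic to the completed holonomy Lie algebra. We reach a contradiction by showing that $\pi_1X$ is $1$-formal.

The holonomy Lie algebra is the free product $\mathfrak h=\mathfrak a_1*\mathfrak a_2$ of the abelian Lie algebras $\mathfrak a_\nu=V_\nu^\vee$. It is graded by bracket length. Let $\mathfrak j$ be the kernel of $\mathfrak h\to\mathfrak a_1$ and $I$ the kernel of $U\mathfrak h\to U\mathfrak a_1$. By the normal form in the free product $U\mathfrak a_1*U\mathfrak a_2$, the ideal $I$ is a free $U\mathfrak a_1$-bimodule. Hence it is free under the adjoint action, and $H^*(\mathfrak a_1;I)$ is concentrated in degree $\dim\mathfrak a_1=3$. By the Poincar\'e--Birkhoff--Witt theorem, the $\mathfrak a_1$-module $\mathfrak h=\mathfrak a_1\oplus\mathfrak j$ is a retract of $U\mathfrak h$. So $\mathfrak j\subset I$ is a retract of $I$, and $H^2(\mathfrak a_1;\mathfrak j)=0$. The same holds with the indices exchanged. Thus for $k\geq3$, every cocycle $\Lambda^2\mathfrak a_\nu\to\mathfrak h_k$ is the coboundary of a map $\mathfrak a_\nu\to\mathfrak h_{k-1}$.

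We use Chen's model \cite{Ch,Ha}. Let $\mathbb L$ be the free graded Lie algebra on the reduced homology $H_n=\Lambda^n\mathfrak a_1\oplus\Lambda^n\mathfrak a_2$ of $X$, with $H_n$ placed in degree $n-1$. Its completion carries a differential $\partial=\partial_2+\partial_3+\cdots$, where $\partial_k$ sends generators to brackets of length $k$. The term $\partial_2$ is dual to the cup product, and the homology in degree $0$ is the Malcev Lie algebra of $\pi_1X$. For $u,v,w$ in the same $\mathfrak a_\nu$ we have
\[\partial_2(u\wedge v)=[u,v],\qquad\partial_2(u\wedge v\wedge w)=\pm\big([u,v\wedge w]-[v,u\wedge w]+[w,u\wedge v]\big).\]

Suppose that $k\geq3$ and that $\partial_j$ vanishes on $H_2$ for $3\leq j<k$. On $H_3$, the length $k+1$ part of $\partial^2=0$ reads $\partial_k\partial_2=-\partial_2\partial_k$, and the right hand side vanishes in $\mathfrak h$. So $\partial_k$ defines cocycles $\Lambda^2\mathfrak a_\nu\to\mathfrak h_k$. They are coboundaries. Hence there are linear maps $b\colon H_1\to\mathbb L$ and $c\colon H_2\to\mathbb L$ of degree $0$, with values of length $k-1$, such that
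\[\partial_k(u\wedge v)=[bu,v]+[u,bv]+\partial_2c(u\wedge v).\]
Let $\theta$ be the automorphism given by $1+b$ on $H_1$, by $1-c$ on $H_2$, and by the identity on $H_3$. Then $\partial\theta(u\wedge v)\equiv\theta[u,v]$ modulo length $k+1$. So $\theta^{-1}\partial\theta$ has the same quadratic part as $\partial$, and its terms of lengths $3,\dots,k$ vanish on $H_2$.

The infinite composite of these automorphisms converges. We may therefore assume $\partial=\partial_2$ on $H_2$, and then the Malcev Lie algebra is the completion of $\mathfrak h$.
\end{proof}

\begin{cor}\label{cor:E}
Let $G$ be a compact Lie group.
\begin{enumerate}[(i)]
\item For $C=\{G\}$, the system $\cB(G)=E$ is spacelike and cohomologically finite and satisfies \textbf{(LC)} and \textbf{(EC)}. It is not a model of a finite $G$-CW-complex.
\item If $G$ is connected, then $H^*(BG)\otimes E$ is the equivariant cohomology of a compact $G$-space but of no finite $G$-CW-complex.
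\item For $G=S^1$, the $\Q[x]$-subalgebra $A=\Q\oplus(E[x])^{\geq2}$ of $E[x]$ has $A^1=0$ and $x\neq0$. It is the equivariant cohomology of a compact $S^1$-space but of no finite $S^1$-CW-complex.
\end{enumerate}
\end{cor}

\begin{proof}
In (i) both conditions are void, and Theorem \ref{thm:E} applies to the fixed point set.

For (ii), Theorem \ref{thm:compact} gives a compact space with cohomology $E$, on which we let $G$ act trivially. If $H_G^*(X)\cong H^*(BG)\otimes E$ for a finite $G$-CW-complex $X$, the Eilenberg--Moore theorem gives $H^*(X)\cong E$. This contradicts Theorem \ref{thm:E}.

In (iii), the inclusion $A\to E[x]$ is a localization datum, so a compact realization exists. Suppose $X$ is a finite realization and put $F=X^{S^1}$. Localization gives $H^*(F)\cong A/(x-1)\cong E$ as $\mathbb Z/2$-graded algebras. The even part of $E$ is the image of $A^2$, so $H^{\mathrm{even}}(F)=H^0(F)\oplus H^2(F)$. In $E$, every even element of the maximal ideal is decomposable, and every indecomposable odd element has nonzero product with some odd element. Hence $H^*(F)$ has no generators of even degree and none of degree $\geq3$. It is thus generated in degree $1$. So it is isomorphic to its associated graded algebra for the powers of the maximal ideal, which is $E$. This again contradicts Theorem \ref{thm:E}.
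\end{proof}

Part (iii) shows that in the last statement of Theorem \ref{thm:cohomology} it is not enough to assume $A_e^1=0$.

\end{document}
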